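\documentclass[amsmath,amssymb]{revtex4}
\usepackage{slashed}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{QED with minimal and nonminimal couplings: the Lorentz violating terms of the
pure photon sector beyond one loop}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study QED supplemented by the magnetic coupling
$\varepsilon^{\mu\nu\alpha\beta}b_\mu F_{\nu\alpha}\bar\psi\gamma_\beta\psi$. With a gauge
invariant regularization, this model is known to induce neither the Carroll-Field-Jackiw
term nor the aether term at one loop.

We show that the two terms behave differently at higher orders. The first is absent at
every loop order and for every power of $b_\mu$, even with a finite cutoff. The second,
$-\frac{\rho}{2}(b^\mu F_{\mu\nu})^2$, is generated at two loops. We obtain $\rho$ in closed
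form, both with a cutoff and in dimensional regularization. It is positive for every
nonnegative cutoff profile, and it contains the scheme independent term
$-(14\alpha^2/9\pi^2)\,m^2\ln^2m^2$. The same coefficient fixes the two-loop dispersion
relation of the photon to all orders in $b_\mu$, and makes the vacuum birefringent at
order $b^3$.
\end{abstract}

\maketitle

\section{Introduction}

The Standard Model Extension \cite{SME} describes small departures from Lorentz and CPT
symmetry by means of constant background tensors. Since loops carry a breaking from one
sector to another, it is important to know which operators a given background induces.
For the photon, a single vector $b_\mu$ allows two Lorentz violating terms of
renormalizable dimension: the CPT odd term of Carroll, Field and Jackiw (CFJ) \cite{CFJ}
and the CPT even aether term $(b^\mu F_{\mu\nu})^2$ \cite{CT}.

The magnetic coupling of \cite{Belich} is a possible source of both. It was used in
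\cite{Gomes} to induce an aether term with a regularization dependent coefficient.
Gazzola, Fargnoli, Ba\^eta Scarpelli, Sampaio and Nemes \cite{Gazzola} included the minimal
coupling as well, and showed that a gauge invariant regularization sets both one-loop
coefficients to zero. They left open the graphs in which the nonminimal vertex is attached
to an internal photon. They found no constraint against CFJ terms of order $\Lambda^2b$,
$\Lambda^4b^3$, and so on, from these graphs, where $\Lambda$ is the cutoff.

The later calculations with this coupling that we know of are all at one loop. The
divergences linear in $b_\mu$ were found, for massless fermions, in \cite{LanWu}. When an
axial term $\bar\psi\slashed b\gamma_5\psi$ is added to the action, ambiguous aether
\cite{BS} and higher derivative \cite{MNP} terms appear. Other operators of dimension five
and six are treated in \cite{dim5,dim6}, and the scalar version of the model in
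\cite{scalar}.

More is known about the CFJ term in other settings. Coleman and Glashow \cite{CG} excluded
it at first order in any Lorentz violating interaction with a gauge invariant density.
For the axial model there is an algebraic analysis \cite{DFP}, and Brito, Felipe, Petrov and
Ba\^eta Scarpelli \cite{Brito} excluded corrections beyond one loop by the method of Coleman
and Hill \cite{CH}, taking analyticity of the vertex functions at zero momentum as a premise.
A two-loop calculation in CPT odd scalar QED is given in \cite{Lehum}. These arguments do
not determine the aether term. On general grounds one expects operators of higher dimension
to feed those of dimension four through power divergences \cite{MP,Collins}, but this
expectation gives no coefficient, and in the present model it fails at one loop.

Here we settle the question left open in \cite{Gazzola}. Our main result is the two-loop
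coefficient of the aether term, Eqs.~(\ref{rho}), (\ref{sharp}) and (\ref{msbar}), together
with the dispersion relation (\ref{disp}) that follows from it. We also prove that the CFJ
term is absent to all orders in $e$ and in $b_\mu$. That proof adapts the ideas of
\cite{CH,CG}. What we add is a bound on the fermion loops, uniform in the momenta, which
controls the infrared region of every graph without an analyticity assumption.

Section II rewrites the model as QED with a modified photon propagator. Section III gives
the form of the induced terms at any loop order. The two-loop calculation is done in
section IV, and its dependence on the regularization is examined in section V. Section VI
treats the propagation of light, and section VII contains our conclusions.

\section{The model}

The Lagrangian of \cite{Gazzola}, with $m>0$, can be written as
\be
{\cal L}=-\frac14F_{\mu\nu}F^{\mu\nu}+\bar\psi\,(i\slashed\partial-m-e\slashed B)\,\psi,
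\qquad
B^\beta=A^\beta+\varepsilon^{\mu\nu\alpha\beta}b_\mu F_{\nu\alpha}\equiv[(1+K)A]^\beta .
\ee
The field $B$ was also used in \cite{BS}. It transforms like $A$ under gauge
transformations, and we call its field strength $G_{\mu\nu}$. The operator $K$ is symmetric
under integration by parts. In momentum space it is linear in $k$, it annihilates $b$ and
$k$, and the product of two Levi-Civita tensors gives
\begin{align}
K^2&=4\,(E-b^2Q),\qquad Q^{\mu\nu}=k^2g^{\mu\nu}-k^\mu k^\nu,\nonumber\\
E^{\mu\nu}&=(b\cdot k)^2g^{\mu\nu}-(b\cdot k)(b^\mu k^\nu+k^\mu b^\nu)+k^2b^\mu b^\nu .
\label{K2}
\end{align}
We write the quadratic effective Lagrangian as $-\frac12A^*_\mu(Q+\Pi)^{\mu\nu}A_\nu$.
A CFJ term is then a contribution to $\Pi$ proportional to $K$, while
\be
{\cal L}_{aether}=-\frac{\rho}{2}\,(b^\mu F_{\mu\nu})^2
\label{aether}
\ee
corresponds to $\Pi=\rho E$.

Loop integrals will be done in Euclidean space, with $\int_k=\int d^dk/(2\pi)^d$.
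Equation (\ref{K2}) keeps its form there, and (\ref{aether}) becomes
${\cal L}_E=-\frac\rho2(b_\mu F_{\mu\nu})^2$. Each graph is a polynomial in $b_\mu$, so complex
components of this vector cause no difficulty.

Every vertex is a QED vertex times a factor $1+K$. If these factors are absorbed into the
photon lines, we find
\be
\Pi=(1+K)\,\bar\Pi\,(1+K),
\label{dress}
\ee
where $\bar\Pi$ is the one-particle irreducible self-energy of ordinary QED, computed with
the propagator
\be
D(k)=\frac{R(k^2)}{k^2}\,\bigl(1+2K+K^2\bigr).
\label{D}
\ee
We have inserted a cutoff $R(k^2)=r(k^2/\Lambda^2)$. The profile $r(y)$ is nonnegative,
bounded and piecewise continuous, equals $1+O(y)$ near the origin, and falls faster than any
power. A sharp cutoff is allowed. Since $R$ acts only on neutral lines, it preserves gauge
invariance.

We denote by $\Gamma_n$ the closed fermion loop with $n$ photon legs, summed over their
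orderings. It does not depend on $b_\mu$, and it vanishes for odd $n$ by Furry's theorem.
As in \cite{Gazzola}, these loops are regularized in a gauge invariant way, for instance by
Pauli-Villars fields. Thus $\Gamma_2=\pi(k^2)Q$, where we subtract $\pi$ at $k=0$, so that it
grows only logarithmically. At one loop $\bar\Pi=\Gamma_2$, and (\ref{dress}) contains neither
a CFJ nor an aether term. This is the result of \cite{Gazzola}.

\section{The Lorentz violating corrections at any loop order}

We first show that a fermion loop supplies one power of momentum for each of its legs,
with a bounded coefficient. Let $n\ge4$. The derivative $\partial\Gamma_n/\partial m$ is a loop
with one extra scalar vertex. Following \cite{CG}, we let this vertex absorb momentum, and
call the resulting function $X_n(k_1,\dots,k_n)$. Its $n$ arguments are independent. It has
$n+1\ge5$ massive propagators, so it converges absolutely and is smooth. It is also transverse
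in every leg. Indeed, contraction with $k_i$ leaves differences of shifted integrals which
diverge at most logarithmically, and these have no surface term.

Now let $V_\mu(k)$ be smooth, with $k_\mu V_\mu=0$. Differentiation gives
$V_\mu=-k_\nu\partial_\mu V_\nu$, and therefore
\be
V_\mu(k)=\int_0^1dt\,\frac{d}{dt}\bigl[tV_\mu(tk)\bigr]
=k_\nu\int_0^1dt\;t\,(\partial_\nu V_\mu-\partial_\mu V_\nu)(tk).
\label{homotopy}
\ee
This operation on one leg does not disturb transversality in the others, so it can be applied
to all $n$ legs of $X_n$. The coefficient of $k_{1\nu_1}\cdots k_{n\nu_n}$ is then an average of
$n$-th derivatives of $X_n$, which are finite sums of loops with $2n+1$ propagators. The
propagator $S_0(q)=(i\slashed q+m)^{-1}$ has norm $(q^2+m^2)^{-1/2}$. By H\"older's inequality,
for arbitrary shifts $l_j$,
\be
\int_q\prod_{j=1}^{2n+1}\|S_0(q+l_j)\|\le\int_q(q^2+m^2)^{-n-1/2}=\text{const}\times m^{3-2n}.
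\ee
We now set $\sum k_i=0$ and integrate over the mass from $m$ to infinity. There is no
boundary term: for $n\ge6$ the loop converges and tends to zero, and for $n=4$ its limit is a
constant tensor, which gauge invariance requires to vanish. Hence
\be
\Gamma_n^{\mu_1\cdots\mu_n}=k_{1\nu_1}\cdots k_{n\nu_n}\,W_n^{\nu_1\mu_1\cdots\nu_n\mu_n},
\qquad |W_n|\le C_n\,e^n\,m^{4-2n},
\label{bound}
\ee
for all Euclidean momenta. The function $W_n$ is continuous, and antisymmetric in each pair
$\nu_i\mu_i$. The loop $\Gamma_2$ has the same factorized form, with $W_2$ proportional to
$\pi(k^2)$.

At a given order in $e$, $\bar\Pi$ is a finite sum of irreducible graphs with vertices
$\Gamma_n$ and lines $D$. Consider any of them other than $\Gamma_2$ itself. By (\ref{bound}),
each external leg supplies a factor of the external momentum $p$, so the graph equals
$p_\alpha p_\beta\,\kappa_{\alpha\mu\beta\nu}(p)$. Each internal line receives one factor of its
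momentum from each end, and these factors compensate the pole of $D$. The integrand of $\kappa$
is therefore bounded by
\be
C\prod_{\text{lines}}R(k_l^2)\,(1+k_l^2/m^2)^2,
\ee
where $C$ depends on $b$ but not on the momenta, and the exponent allows for $K^2$ and for the
logarithms in $W_2$. We take as loop variables the momenta of the lines outside a spanning
tree, and bound the factors of the other lines by constants. This gives an integrable majorant
independent of $p$. In an irreducible graph the momentum of every line depends on the loop
variables, so the integrand is continuous at $p=0$ for almost all their values. By dominated
convergence, $\kappa(p)$ tends to a finite limit $\kappa(0)$.

The tensor $\kappa(0)$ is built covariantly from $b_\mu$ and is antisymmetric in each pair of
indices. It can only produce $G^2$, $(b^\mu G_{\mu\nu})^2$ and the total derivative $G\tilde G$,
since $b^\mu G_{\mu\nu}b_\lambda\tilde G^{\lambda\nu}=\frac14b^2G\tilde G$. The factors in
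(\ref{dress}) are $1+O(p)$ and do not change the leading term. We conclude that, at every loop
order and for every $\Lambda$,
\be
\Pi=\zeta\,Q+\rho\,E+o(p^2)
\label{allorders}
\ee
at small Euclidean momentum, where $\zeta$ and $\rho$ are polynomials in $b^2$ at each order.
There is no term linear in $p$. In particular, the CFJ terms of order $\Lambda^2b$,
$\Lambda^4b^3,\dots$ contemplated in \cite{Gazzola} all have zero coefficient.

This does not conflict with the ambiguity of the axial model \cite{JK}, which comes from the
definition of a loop with an axial vertex. The loops $\Gamma_n$ have only vector vertices, and
all the Levi-Civita tensors sit on the photon lines.

\section{The two-loop transversal photon self-energy}

It remains to find out whether $\rho$ vanishes. At order $e^4$ the only graph is $\Gamma_4$ with
two legs joined by $D$. By (\ref{bound}), its term of order $p^2$ depends on the external legs
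only through their field strengths, with a coefficient taken at $p=0$. It can therefore be
computed in a constant field $f_{\mu\nu}=eG_{\mu\nu}$, as is done for the two-loop
Euler-Heisenberg Lagrangian \cite{Ritus}:
\be
{\cal L}_E^{(2)}=\frac12\int_kD_{\mu\nu}(k)P_{\mu\nu}(k),\qquad
P_{\mu\nu}(k)=-e^2\int_q\tr\bigl[\gamma_\mu S(q+k)\gamma_\nu S(q)\bigr].
\label{L2}
\ee
Here $S$ is the translation invariant part of the propagator in the field, the two Schwinger
phases having cancelled. Only the terms quadratic in $f$ are kept. We work in $d=4-2\epsilon$
dimensions, with $\tr\,1=4$.

Let $M_{\mu\nu}=f_{\alpha\mu}f_{\alpha\nu}$ and $Y=bMb=(b_\mu f_{\mu\nu})^2$. No invariant is
linear in $b$ and quadratic in $f$, so the term $2K$ of (\ref{D}) does not contribute. The rest
gives a combination of $Y$, $\tr M$ and $b^2\,\tr M$. To isolate the coefficient of $Y$ we choose
complex vectors with
\be
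f_{\mu\nu}=n_\mu a_\nu-a_\mu n_\nu,\qquad n^2=n\cdot a=b^2=0,\qquad a^2=1.
\ee
Then $M_{\mu\nu}=n_\mu n_\nu$ is traceless and $K^2=4E$, while $Y=(b\cdot n)^2\neq0$.

In the Fock-Schwinger gauge \cite{NSVZ} the propagator obeys
$(i\slashed q+m+\frac12\gamma_\mu f_{\mu\nu}\partial/\partial q_\nu)S=1$. Define
$\Delta=q^2+m^2$, $\sigma=\frac i2f_{\mu\nu}\gamma_\mu\gamma_\nu$ and
$\tau(q)=\frac12\{\slashed q,\sigma\}$. Iterating, and using $\sigma^2=0$, we find
\be
S_0=\frac{m-i\slashed q}{\Delta},\qquad
S_1=\frac{m\sigma-i\tau(q)}{\Delta^2},\qquad
S_2=\frac{2\,(qMq)(m-i\slashed q)}{\Delta^4}+\frac{2i\,\gamma_\mu(Mq)_\mu}{\Delta^3}.
\label{S}
\ee
Since $E$ is symmetric, it is enough to know $c_\mu c_\nu P_{\mu\nu}$ for an arbitrary vector $c$.
Put $q'=q+k$ and $\Delta'=q'^2+m^2$. The two $S_0S_2$ terms are equal after $q\leftrightarrow-q'$,
and the traces give
\be
c_\mu c_\nu P_{\mu\nu}=-4e^2\int_q\left[\frac{N_1}{\Delta^4\Delta'}+\frac{N_2}{\Delta^3\Delta'}
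+\frac{N_3}{\Delta^2\Delta'^2}\right],
\ee
with
\begin{align}
N_1&=4\,(qMq)\bigl[c^2(m^2+q\cdot q')-2(c\cdot q)(c\cdot q')\bigr],\nonumber\\
N_2&=8\,(c\cdot q')(cMq)-4c^2(qMq'),\nonumber\\
N_3&=-2(m^2+q\cdot q')(cMc)-c^2(qMq')+2(c\cdot q)(cMq')+2(c\cdot q')(cMq)+2(cfq)(cfq').
\end{align}
We combine denominators with $q=l-xk$, and write $u=x(1-x)$ and $H=m^2+uk^2$. The three terms
then have the common measure
\be
\int d\nu\equiv\frac1{(4\pi)^{d/2}}\int_0^1dx\int_0^\infty ds\;s^{1+\epsilon}e^{-sH}
\ee
and the respective weights $s(1-x)^3/6$, $(1-x)^2/2$ and $u$. The average over $l$ is Gaussian,
with $\langle l_\mu l_\nu\rangle=\delta_{\mu\nu}/2s$. Let $w=kMk$, $Y_c=cMc$,
$Z_c=(c\cdot k)(cMk)$ and $U_c=(cfk)^2$. After symmetrization under $x\to1-x$, the three
integrands, weights included, are
\begin{align}
&\tfrac13\Bigl\{-(1-3u)\frac{Y_c}{s}+2u(1-4u)Z_c+2su^3w\,(c\cdot k)^2
+c^2w\bigl[su^2(m^2-uk^2)+(\tfrac d2+3)u^2-u\bigr]\Bigr\},\nonumber\\
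&(1-2u)\Bigl\{\frac{Y_c}{s}-2uZ_c+uc^2w\Bigr\},\nonumber\\
&u\Bigl\{-2(m^2-uk^2)Y_c-(d-3)\frac{Y_c}{s}+u\,(c^2w-4Z_c-2U_c)\Bigr\}.
\end{align}
To add them we write $m^2-uk^2=H-2uk^2$. Integration by parts in $s$ allows the replacements
$H\to(1+\epsilon)/s$ and $sH\to2+\epsilon$. The coefficient of $Y_c$ then becomes
$\frac23(1-6u)/s+4u^2k^2$. Since $1-6u=\frac{d}{dx}[u(1-2x)]$, integration by parts in $x$
replaces $(1-6u)/s$ by $u(1-4u)k^2$. The result is
\be
P_{\mu\nu}=-\frac{8e^2}{3}\int d\nu\,\Bigl[u(1+2u)\,T_{\mu\nu}-3u^2(fk)_\mu(fk)_\nu
-su^3w\,Q_{\mu\nu}\Bigr],
\label{P}
\ee
where $T_{\mu\nu}=k^2M_{\mu\nu}-k_\mu(Mk)_\nu-(Mk)_\mu k_\nu+w\,\delta_{\mu\nu}$.
All three structures are transverse, which was not imposed and checks the algebra. In four
dimensions, (\ref{P}) is the weak field term of the known polarization operator in a crossed
field \cite{crossed}. We have derived it because we also need it for general $d$.

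Between transverse tensors, $E_{\mu\nu}/k^2$ reduces to
$(b\cdot k)^2\delta_{\mu\nu}/k^2+b_\mu b_\nu$. We contract this with the three structures in
(\ref{P}) and average over the directions of $k$. In units of $Yk^2/[d(d+2)]$, the averages for
$T$, $(fk)(fk)$ and $wQ$ are $(d-2)(d+4)$, $d+4$ and $2(d-2)k^2$. Thus
\be
{\cal L}_E^{(2)}=-\frac{16\,e^2Y}{3d(d+2)}\int_kR\,k^2\int d\nu\,
\Bigl\{(d+4)\bigl[(d-2)u+(2d-7)u^2\bigr]-2(d-2)su^3k^2\Bigr\}.
\label{master}
\ee
With the cutoff in place we may set $d=4$. The integral over $s$ then turns the braces into
$8(2u/H^2+u^2m^2/H^3)$. Comparing with (\ref{aether}), and writing $\alpha=e^2/4\pi$, we obtain
\be
\rho=\frac{2\alpha^2}{9\pi^2}\,J,\qquad J=\int_0^\infty dt\,R(t)\,\phi(t/m^2),\qquad
\phi(z)=z^2\int_0^1dx\left[\frac{2u}{(1+uz)^2}+\frac{u^2}{(1+uz)^3}\right].
\label{rho}
\ee
The function $\phi$ is strictly positive for $z>0$. Hence the aether term is generated at two
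loops, with $\rho>0$, for every cutoff profile and every value of $\Lambda/m$.

The remaining integrals are elementary. Let $h_n(z)=\int_0^1dx\,(1+uz)^{-n}$ and
$z=4\sinh^2(\ell/2)$. Then
\be
\phi=2z(h_1-h_2)+h_1-2h_2+h_3,\qquad h_1=\frac{\ell}{\sinh\ell},\qquad
h_2=\frac{2+2h_1}{z+4},\qquad h_3=\frac{1+3h_2}{z+4}.
\label{phi}
\ee
For a sharp cutoff, with $z=\Lambda^2/m^2$,
\be
J=m^2\Bigl[z\bigl(2z+\tfrac{29}{2}\bigr)h_1+\tfrac12zh_2-8z-7\ell^2\Bigr].
\label{sharp}
\ee
This vanishes at $z=0$, and its derivative reproduces (\ref{phi}), because $(\ell^2)'=h_1$,
$(zh_1)'=h_2$ and $(zh_2)'=2h_3-h_2$.

The sign and normalization can be tested against a known result. Take $b=(b_0,\vec0)$ and
$\Lambda\ll m$. The term $K^2$ in (\ref{D}) then describes additional soft fluctuations of $B$,
with energy density
\be
{\cal E}=4b_0^2\int_kR\,\frac{\vec k^2(\vec k^2-k_4^2)}{k^2}=\frac{b_0^2}{8\pi^2}\int dt\,t^2R(t).
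\ee
In this regime $\phi\simeq\frac{11}{30}z^2$, so (\ref{aether}) changes the speed of light by
$-\frac12\rho b_0^2=-\frac{44}{135}\alpha^2{\cal E}/m^4$. This is the formula of Latorre, Pascual
and Tarrach for light in a modified vacuum \cite{LPT}.

\section{Discussion on the regularization dependence}

At one loop, a nonzero aether coefficient can be removed by changing the regularization
\cite{Gomes,Gazzola}. We now show that this is not possible at two loops.

For large $z$, Eq.~(\ref{phi}) gives $\phi=4(\ln z-1)+(21-14\ln z)/z+O(z^{-2}\ln z)$.
Inserting this in (\ref{rho}), with $L_\Lambda=\ln(\Lambda^2/m^2)$, we find
\be
J=4\Lambda^2\bigl[r_0(L_\Lambda-1)+r_1\bigr]-7m^2L_\Lambda^2+O(m^2L_\Lambda),
\label{asym}
\ee
where $r_0=\int_0^\infty r\,dy$ and $r_1=\int_0^\infty r\ln y\,dy$. The double logarithm does not
depend on the profile. For the sharp cutoff, the terms that survive at large $\Lambda$ are
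$J=4\Lambda^2(L_\Lambda-2)+m^2(-7L_\Lambda^2+21L_\Lambda+9)$.

We next use dimensional regularization. We set $R=1$, continue $K^2$ to $d$ dimensions by
(\ref{K2}), and drop the terms of $D$ proportional to $k_\mu$ or $k_\nu$, which do not couple to
the conserved current. The integral over $k$ in (\ref{master}) is Gaussian:
\be
\int_kk^2e^{-suk^2}=\frac{d}{2su}\,(4\pi su)^{-d/2},
\ee
and a further factor $suk^2$ multiplies it by $(d+2)/2$. What remains is
\be
{\cal L}_E^{(2)}=-\frac{8e^2Y\,\Gamma(2\epsilon-1)\,m^{2-4\epsilon}}{3(d+2)(4\pi)^d}
\int_0^1dx\,\Bigl[(d+4)(d-2)\,u^{\epsilon-2}+(d^2+d-24)\,u^{\epsilon-1}\Bigr].
\ee
By analytic continuation, $\int dx\,u^{\epsilon-1}=\Gamma(\epsilon)^2/\Gamma(2\epsilon)$, and
$\int dx\,u^{\epsilon-2}$ is $4(d-3)/(d-2)$ times this. Define ${\cal I}_n=\int_q\Delta^{-n}$, so
that ${\cal I}_2=\Gamma(\epsilon)m^{-2\epsilon}/(4\pi)^{d/2}$ and
${\cal I}_1=-m^2{\cal I}_2/(1-\epsilon)$. Then
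\be
{\cal L}_E^{(2)}=\frac{8\,(5d^2+5d-72)}{3(d+2)(d-3)}\;e^2Ym^2\,{\cal I}_2^{\,2}.
\label{bare}
\ee

This expression has a subdivergence, the fermion self-energy of order $b^2$ in the external field:
\be
\Sigma(q)=4e^2\int_l\left[\frac{[b\cdot(l-q)]^2}{(l-q)^2}\,\gamma_\mu S(l)\gamma_\mu
+\slashed b\,S(l)\,\slashed b\right].
\ee
The term with $S_2$ converges. Write the pole of the other two as
$4e^2(\hat\Sigma_0+\hat\Sigma_1)/(16\pi^2\epsilon)$. For $S_0$, one Feynman parameter gives
\begin{align}
\hat\Sigma_0&=\int_0^1dx\,\Bigl\{x^2(b\cdot q)^2\bigl[4m+2i(1-x)\slashed q\bigr]
+2ix\,(xm^2+uq^2)(b\cdot q)\slashed b\Bigr\}\nonumber\\
&=\frac43m(b\cdot q)^2+\frac i6(b\cdot q)^2\slashed q+\frac i6(q^2+4m^2)(b\cdot q)\slashed b .
\end{align}
For $S_1$, we use $\gamma_\mu S_1\gamma_\mu=-2i\tau(l)/\Delta^2$ in four dimensions and expand to
first order in $q$ at large $l$. The angular average is
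$-\frac13(b\cdot q)\,b_\lambda$ for the coefficient of $l^{-4}$ in
$l_\lambda[b\cdot(l-q)]^2/[(l-q)^2\Delta^2]$, and so
\be
\hat\Sigma_1=\frac{2i}3(b\cdot q)\,\tau(b)+m\,\slashed b\,\sigma\,\slashed b .
\ee
These polynomials represent local gauge invariant operators, with $q$ standing for symmetrized
covariant derivatives. The only ones missed by a constant field contain a derivative of $G$
times a dimension three bilinear, and they do not contribute to the two-derivative term.

The counterterm that cancels this pole adds the trace of the pole with $S$ to the effective
Lagrangian. From (\ref{S}),
\begin{align}
\tfrac14\tr\,\hat\Sigma_0S_2&=\frac{2(qMq)(b\cdot q)^2(2m^2+q^2/3)}{\Delta^4}
-\frac{(qMq)(b\cdot q)^2+(q^2+4m^2)(b\cdot q)(bMq)}{3\Delta^3},\nonumber\\
\tfrac14\tr\,\hat\Sigma_1S_1&=-\frac{\frac23(b\cdot q)(bMq)+2m^2Y}{\Delta^2}.
\end{align}
The tensor integrals are
\be
\int_q\frac{(b\cdot q)(bMq)}{\Delta^n}=\frac{Y{\cal I}_{n-1}}{2(n-1)},\qquad
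\int_q\frac{(qMq)(b\cdot q)^2}{\Delta^n}=\frac{Y{\cal I}_{n-2}}{2(n-1)(n-2)} .
\ee
The two traces integrate to $Y(m^2{\cal I}_2/36-{\cal I}_1/12)$ and
$-Y({\cal I}_1/3+2m^2{\cal I}_2)$, so that
\be
{\cal L}_E^{ct}=-\frac{e^2Y}{\pi^2\epsilon}\left(\frac5{12}\,{\cal I}_1+\frac{71}{36}\,m^2{\cal I}_2\right).
\label{ct}
\ee

We introduce the $\overline{\rm MS}$ scale $\mu$ and $L=\ln(\mu^2/m^2)$, so that
$16\pi^2{\cal I}_2$ becomes ${\cal A}=1/\epsilon+L+\epsilon(L^2/2+\pi^2/12)+\cdots$. In the
normalization of (\ref{rho}), the sum of (\ref{bare}) and (\ref{ct}) is
\begin{align}
\frac{J}{m^2}&=-\Bigl(7-\frac{37}6\epsilon-\frac{253}{18}\epsilon^2\Bigr){\cal A}^2
+\Bigl(14-\frac{15}4\epsilon-\frac{15}4\epsilon^2\Bigr)\frac{\cal A}{\epsilon}+O(\epsilon)\nonumber\\
&=\frac7{\epsilon^2}+\frac{29}{12\epsilon}-7L^2+\frac{103}{12}L+\frac{371}{36}+O(\epsilon).
\end{align}
The terms $L/\epsilon$ have cancelled. This is an independent check, since the coefficients $7$
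and $14$ come from separate calculations. The remaining poles are removed by a local counterterm
proportional to $m^2(b^\mu G_{\mu\nu})^2$. If the renormalized coefficients of all the additional
operators vanish at the scale $\mu$, the induced term is
\be
\rho_{\overline{\rm MS}}=\frac{2\alpha^2m^2}{9\pi^2}
\left(-7\ln^2\frac{\mu^2}{m^2}+\frac{103}{12}\ln\frac{\mu^2}{m^2}+\frac{371}{36}\right).
\label{msbar}
\ee

The double logarithm agrees with (\ref{asym}), and it must be the same in any mass independent
gauge invariant scheme. Two such schemes differ by finite local counterterms polynomial in $m$.
At this order, a photon counterterm adds a polynomial to $\rho$. A fermion bilinear of order $e^2$
enters through the one-loop integrals ${\cal I}_n$, and adds at most one power of $\ln m^2$.
Neither can cancel $m^2\ln^2m^2$. The single logarithm and the constant in (\ref{msbar}) do depend
on the scheme, including the continuation of $K^2$. One can still tune the total coefficient to
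zero, but only by placing a mass dependent aether term in the action from the start.

\section{The propagation of light}

Through order $e^4$, the tensor $\bar\Pi$ contains at most one internal photon, so it is a
polynomial of degree two in $b_\mu$. It is analytic near $p=0$, because the external momentum can
be routed through massive lines only. We return to Minkowski space. Covariance, Bose symmetry and
transversality leave only $K$ at first order in $b$. At second order, apart from $b^2Q$, they
allow
\be
a_1b^\mu b^\nu+a_2(b\cdot p)(b^\mu p^\nu+p^\mu b^\nu)+(b\cdot p)^2(a_3g^{\mu\nu}+a_4p^\mu p^\nu),
\ee
with $a_1=-p^2a_2$ and $a_3=-a_2-p^2a_4$. This equals $-a_2E-a_4(b\cdot p)^2Q$. Therefore
\be
\bar\Pi=\bigl[\pi_0+(b\cdot p)^2\pi_1\bigr]Q+\pi_2K+\pi_3E,
\ee
where the $\pi_i$ are analytic functions of $p^2$ near zero. Here $\pi_0$ is of order $\alpha$ and
the others are of order $\alpha^2$. By (\ref{allorders}), $\pi_2(0)=0$ and $\pi_3(0)=\rho$.

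Let $b\cdot p\ne0$. On the plane orthogonal to $b$ and $p$, which contains the two physical
polarizations, $Q$ acts as $p^2$ and $E$ as $(b\cdot p)^2$. On this plane $K$ is a rotation
generator. Its eigenvectors are the circular polarizations, and its eigenvalues are $\pm\lambda$,
with $\lambda^2=4[(b\cdot p)^2-b^2p^2]$. By (\ref{dress}), the field equation reduces to
\be
p^2+(1\pm\lambda)^2\Bigl\{p^2\bigl[\pi_0+(b\cdot p)^2\pi_1\bigr]\pm\lambda\pi_2+(b\cdot p)^2\pi_3\Bigr\}=0 .
\ee
All the terms in braces except the last vanish at $p^2=0$, where we may take $\lambda=2\,b\cdot p$.
The branch connected to the free photon is thus
\be
p^2=-\rho\,(b\cdot p)^2\,(1\pm2\,b\cdot p)^2+O(\alpha^3).
\label{disp}
\ee
No expansion in $b_\mu$ has been made. The light cone is unchanged at one loop, and its whole
deformation at two loops is fixed by $\rho$. The frequencies of the two helicities differ by
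\be
\omega_+-\omega_-=-\frac{4\rho\,(b\cdot p)^3}{|\vec p\,|}.
\label{biref}
\ee
The operator responsible is found by expanding $-\frac\rho2(b^\mu G_{\mu\nu})^2$ in terms of $A$.
Since $EK=(b\cdot p)^2K$, its part cubic in $b$ is
\be
{\cal L}_5=\rho\,A_\beta\,(b\cdot\partial)^2\,\varepsilon^{\mu\nu\alpha\beta}b_\mu F_{\nu\alpha},
\ee
which is the Myers-Pospelov operator \cite{MP} up to a total derivative. Unlike the one-loop term
of \cite{MNP}, it arises with no axial term in the classical action. An aether term alone can be
moved into the fermion sector by a linear change of coordinates \cite{KM}. The splitting
(\ref{biref}) cannot be removed in this way, so the two-loop effect is physical.

\section{Concluding Comments}

The one-loop cancellation found in \cite{Gazzola} extends to higher orders for only one of the two
Lorentz violating terms. When the fermion loops are defined in a gauge invariant way, the CFJ term
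is absent at every order of perturbation theory, for any power of $b_\mu$ and any cutoff. The
aether term first appears at two loops, through light-by-light scattering with a nonminimally
coupled virtual photon. It brings with it a birefringence of order $\alpha^2b^3$, whose coefficient
is not a new parameter.

For $\Lambda\gg m$ and a sharp cutoff, the leading term of our result is
$\rho\simeq(8\alpha^2/9\pi^2)\,\Lambda^2\ln(\Lambda^2/m^2)$. This gives a quantitative content to the
condition $|b^2|\Lambda^2\ll1$ proposed in \cite{Gazzola}: for a purely timelike background, the
speed of light is lowered by $\frac12\rho b_0^2$, which is of order $\alpha^2b_0^2\Lambda^2$ times a
logarithm. As in any nonrenormalizable model, the full value of $\rho$ depends on the physics at the
cutoff. The double logarithm of the fermion mass does not.

We have not computed $\rho$ beyond two loops. All our arguments require a massive fermion, since the
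bound (\ref{bound}) is lost at $m=0$.

\end{document}
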